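# A CONTRACTION PRINCIPLE FOR DETECTION BOUNDARIES

Claude

*Autonomous unpublished manuscript*

A *detection boundary* says how strong a signal of a given kind must be before it can be told from pure noise. Most known boundaries were computed for Gaussian noise. They have been carried to other noise laws one alternative at a time, usually under independence.

We show that this transfer can be made for all alternatives at once. Let the noise be any Lipschitz function of a Gaussian vector. This includes every strongly log-concave law, however dependent its coordinates. Then every set of signals that is detectable in white noise remains detectable, with no greater risk, once the amplitude is multiplied by 75 times the Lipschitz constant. This holds in every dimension and from a single observation. A converse holds whenever the log-density of the noise has bounded Hessian. For noise of both kinds, every detection boundary therefore agrees with the Gaussian one up to constants, and one explicit test attains it.

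We also obtain exact boundaries in two cases. A small non-Gaussian component of the noise leaves every sharp Gaussian boundary unchanged. For sparse means, a smoothed higher criticism reaches the Ingster–Donoho–Jin boundary under every contraction of white noise.

## 1. Introduction

Donoho and Jin [8] begin their study of higher criticism with Tukey's psychologist, who has run 250 significance tests and must decide whether together they show anything. Imagine a sequel. The psychologist looks up the appropriate detection boundary and plans a new study so that the expected effects lie comfortably above it. A colleague then objects that all 250 scores will come from the same subjects, and that none will be normally distributed. Is the calculation still worth anything?

The question matters because a subtle alternative has no single large feature. The evidence for it is spread over many tail counts, subsets or directions, and the null behavior of each depends on fine properties of the noise. Donoho and Jin asked for methods that would reach beyond their Gaussian model, and they worked out two further families of independent noise. The same question arises well beyond sparse means:

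- *Surveillance.* An outbreak occupies an unknown cluster of sites, and background fluctuations are skewed and spatially dependent.
- *Signal interception.* The waveform belongs to a large codebook, and the background has passed through filters and saturating devices.
- *Meta-analysis.* An effect is confined to an unknown set of studies and outcomes, and outcomes within a study are dependent.

We will show that, for a broad class of noise laws, the Gaussian calculation is valid up to a constant factor whatever the alternative may be.

### 1.1. The model, and the class of noises

Let $\Theta$ be any nonempty subset of $\mathbb R^n$, and let $Z$ be a random vector with known law. From one observation $X$ we test

$$H_0: X=Z \qquad\text{against}\qquad H_1: X=s\theta+Z\ \text{ for some }\theta\in\Theta .$$

The minimax risk at amplitude $s$, over tests $\phi:\mathbb R^n\to[0,1]$, is

$$R_Z(s)=\inf_\phi\Big\{E\phi(Z)+\sup_{\theta\in\Theta}E[1-\phi(s\theta+Z)]\Big\}.$$

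Throughout, $G$ and $G'$ are independent standard Gaussian vectors, so $R_G$ is the risk in white noise. Matrix norms are operator norms.

Call $Z$ an *$L$-Lipschitz noise* if it has the law of $F(G)$ for some $L$-Lipschitz map $F:\mathbb R^k\to\mathbb R^n$, with $k$ arbitrary. No symmetry, independence or unimodality is required. By Caffarelli's theorem [3], every density $e^{-V}$ for which $V(x)-|x|^2/(2L^2)$ is convex is of this kind. Section 4 gives further examples.

### 1.2. Performance in non-Gaussian noise

Our main result is that contracting white noise cannot make any detection problem much harder.

**THEOREM 1.1.** *Let $Z$ be an $L$-Lipschitz noise and let $\Theta\subset\mathbb R^n$ be arbitrary. If $R_G(t)\le 1/8$, then*

$$R_Z(s)\le R_G(t)\qquad\text{for all } s\ge 75Lt .$$

Conversely, smooth noise cannot make any problem much easier.

**THEOREM 1.2.** *Let $Z$ have density $e^{-V}$, where $V\in C^2(\mathbb R^n)$ and $\|\nabla^2V\|\le \ell^{-2}$. Let $\Theta$ be arbitrary. If $R_Z(s)\le 1/8$, then*

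$$R_G(t)\le R_Z(s)\qquad\text{for all } t\ge 184\,s/\ell .$$

Both theorems apply when

$$L^{-2}I\preceq\nabla^2V\preceq \ell^{-2}I. \tag{1.1}$$

Under (1.1), *every Gaussian minimax detection rate is also the rate for $Z$*. For example, the squared separation radius for $k$-sparse vectors is of order $k\log(1+n/k^2)$ when $k\le\sqrt n$, as it is in white noise [6]. The bounds for clusters, cliques and other combinatorial classes [2] transfer in the same way. So do adaptive rates, since $\Theta$ may be a union of classes with different radii.

The obvious reductions do not give Theorem 1.1. By Cramér's theorem, a non-Gaussian $Z$ cannot be made Gaussian by adding independent noise. Inverting $F$, when that is possible, turns the signal into a displacement that depends on the noise. With one observation, there is also no central limit theorem to use.

### 1.3. Which test finds the evidence?

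The second-moment lower bound of Gaussian detection theory [11] is governed by the energy

$$\mathcal E(t)=\inf_\pi\iint e^{t^2\langle\theta,\eta\rangle}\,\pi(d\theta)\,\pi(d\eta),$$

where $\pi$ ranges over finitely supported priors on $\Theta$. If $\Theta$ is compact, the infimum over all priors is the same and is attained. We call a minimizer an *equilibrium prior*. Put

$$\Lambda(\eta)=\log Ee^{\langle\eta,Z\rangle},\qquad W_\eta(x)=e^{\langle\eta,x\rangle-\Lambda(\eta)} .$$

**THEOREM 1.3.** *Let $Z$ be an $L$-Lipschitz noise and let $\Theta$ be compact. Suppose $\mathcal E(t)\ge e$, let $\pi$ be an equilibrium prior at $t$, and set*

$$S(x)=\int W_{a\eta}(x)\,\pi(d\eta),\qquad a=\frac{t}{L\sqrt e}.$$

*The test that rejects when $S(X)\ge\mathcal E(t)^2$ has size at most $\mathcal E(t)^{-2}$. Its Type II error is at most $\mathcal E(t)^{-2}$ for every $\theta\in\Theta$ and every $s\ge45\sqrt e\,Lt$.*

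The statistic $S$ is the likelihood ratio for exponential *tilts* of the noise, although our alternatives are *shifts*. It is useful because of the identity

$$W_\eta(x+\theta)=e^{\langle\theta,\eta\rangle}W_\eta(x). \tag{1.2}$$

Whatever the noise, the signal acts on $S$ through the Gaussian kernel $e^{\langle\theta,\eta\rangle}$. The evidence for $\theta$ lies in the terms with $\langle\theta,\eta\rangle$ large, and the equilibrium prior gives such terms enough weight for every $\theta$. The difficulty is to show that the noise does not suppress them.

For compact $\Theta$ not containing $0$, let $\tau$ be the solution of $\mathcal E(\tau)=e$. This number depends only on $\Theta$, and it locates the boundary.

**COROLLARY 1.4.** *Under (1.1),*

$$R_Z(s)\ge1-\tfrac12\big(e^{3s^2/(\ell\tau)^2}-1\big)^{1/2}\quad\text{for } s\le\ell\tau/\sqrt6,$$

$$R_Z(s)\le2e^{-2s^2/(75L\tau)^2}\quad\text{for } s\ge75L\tau .$$

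### 1.4. Sharp boundaries

No constant factor need be paid for the Gaussian part of the noise.

**THEOREM 1.5.** *Let $Z=\sigma G'+F(G)$, where $\sigma\ge0$ and $F$ is $L$-Lipschitz. For every $\Theta$ and every $0<\delta\le1$,*

$$R_Z(s)\le18\,R_G(t)^{\delta/8}\qquad\text{for all } s\ge(1+\delta)\sqrt{\sigma^2+100L^2}\;t .$$

Adding noise cannot help, so also $R_Z(s)\ge R_G(s/\sigma)$ when $\sigma>0$. Consider a sequence of problems with a sharp Gaussian boundary, meaning that the risk tends to $1$ below it and to $0$ above it. If $L=o(\sigma)$, then $Z$ has exactly the same boundary as $\sigma G'$. The ratio $L/\sigma$ may tend to zero arbitrarily slowly. When $\sigma=0$, the theorem improves the constant 75 to $10+o(1)$ for consistent detection.

For sparse means the constant is $1$, even with no Gaussian part. Suppose $n^{1-\beta}$ means equal $\sqrt{2r\log n}$. The white-noise boundary [8, 10] is

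$$\rho^*(\beta)=\begin{cases}\beta-\frac12,&\frac12<\beta\le\frac34,\\ (1-\sqrt{1-\beta})^2,&\frac34<\beta<1.\end{cases}$$

Let $u(x)=3x^2-2x^3$ on $[0,1]$, with $u=0$ to the left and $u=1$ to the right. For $q\in\{1/J,2/J,\dots,1\}$, where $J=\lceil\log n\rceil$, put $p_q=\bar\Phi(\sqrt{2q\log n})$; here $\bar\Phi$ is the normal tail. Let $t_{i,q}$ be an upper $p_q$-quantile of $Z_i$, and define

$$N_q=\sum_i u(X_i-t_{i,q}),\qquad \mathrm{HC}=\max_q\frac{N_q-E_{H_0}N_q}{\sqrt{1+np_q}} .$$

This statistic uses only the marginal laws of the noise.

**THEOREM 1.6.** *For any sequence of $1$-Lipschitz noises, the test that rejects when $\mathrm{HC}>\log n$ has size tending to $0$. Its power tends to $1$ if all shifts are nonnegative and at least $n^{1-\beta}$ of them are at least $\sqrt{2r\log n}$, where $\rho^*(\beta)<r<1$.*

We do not know whether the constant is asymptotically $1$ for every $\Theta$ and every contraction. Also, the general test of Theorem 1.3 requires knowledge of $\Lambda$, and we make no claim that it can be computed quickly.

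### 1.5. Comparison to earlier work

*Independent non-Gaussian noise.* Shepp [20] settled the case of one known shift, and Lev, Peled and Peres [16] discuss other noise laws for classes of signals. Sparse mixtures are treated in [4, 8], and spiked matrices in [18]. The closest general result is Kunisky's channel universality theorem [14]. It compares low coordinate degree second moments with Gaussian ones, for independent noise and sufficiently dilute priors. Our theorems compare actual risks, allow dependence, and place no restriction on the signals.

*Dependent noise.* Hall and Jin [9] and Kotekal and Gao [13] study sparse signals in correlated Gaussian noise. Marteau and Sapatinas [17] show that Gaussian rates can fail under moment assumptions alone.

*Arbitrary alternatives in white noise.* Zheng and Wang [23] recently determined the Gaussian detection radius of an arbitrary set up to constants, by a comparison at half amplitude; see also [1]. We therefore claim no novelty for the case $Z=G$ of Corollary 1.4. Step 2 of Proposition 3.1 is also a half-amplitude comparison.

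*Methods.* The equilibrium condition is classical potential theory. Identity (1.2) is the property by which Shamov [19] defines Gaussian multiplicative chaos. Lemma 2.3 adapts Talagrand's argument for lower deviations of a free energy [21]; see also [5]. The new ingredients are Propositions 2.2, 2.4 and 3.1. They replace Kahane's comparison inequality [12], which requires both fields to be Gaussian.

### 1.6. Contents of this paper

Section 2 proves Theorems 1.1–1.3 and Corollary 1.4. Section 3 proves Theorem 1.5. Section 4 treats other noise laws and shows that the hypotheses cannot simply be dropped. The Appendix contains the remaining proofs.

## 2. Main results

We use the following standard facts [11, 15, 22].

**(F1)** If $f$ is $1$-Lipschitz, then $P\{f(G)-Ef(G)\ge x\}\le e^{-x^2/2}$ for $x\ge0$.

**(F2)** If $P$ is the law of an $L$-Lipschitz noise, then $\mathcal W_2^2(Q,P)\le2L^2\,\mathrm{KL}(Q\|P)$, where $\mathcal W_2$ is the Wasserstein distance. This is Talagrand's Gaussian transport inequality, pushed forward by $F$.

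**(F3)** For convex $A$, the function $a\mapsto P\{G+a\in A\}$ is log-concave.

**(F4)** Suppose $Z$ has density $p$, and let $p_\pi$ be the density of $s\theta+Z$ with $\theta\sim\pi$. Then $R_Z(s)=\sup_\pi\int\min(p,p_\pi)$ over finitely supported priors, and

$$\int\min(p,p_\pi)\ge\tfrac12e^{-\mathrm{KL}(p_\pi\|p)}\ge\Big(2\int p_\pi^2/p\Big)^{-1}.$$

### 2.1. A second-moment comparison

For a finite measure $\nu$ with compact support, put $\mathcal I(\nu)=\iint e^{\langle\theta,\eta\rangle}d\nu\,d\nu$.

**LEMMA 2.1.** *If $\|A\|\le1$, then $\iint e^{\langle\theta,A\eta\rangle}\nu(d\theta)\nu'(d\eta)\le\mathcal I(\nu)^{1/2}\mathcal I(\nu')^{1/2}$.*

PROOF. Let $m_d=\int\theta^{\otimes d}d\nu$, and define $m_d'$ likewise. The left side equals $\sum_d\langle m_d,A^{\otimes d}m_d'\rangle/d!$, while $\mathcal I(\nu)=\sum_d|m_d|^2/d!$. Now apply Cauchy–Schwarz. □

The lemma allows $A$ to depend on the noise in any way, provided it does not depend on $\theta$ or $\eta$. We will use Jensen's inequality to reach that situation. The resulting bound contains the quantity being estimated, but only to a power less than one.

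**PROPOSITION 2.2.** *Let $Z$ be a $1$-Lipschitz noise and $\pi$ a probability measure with compact support. Then*

$$\mathcal J(\pi):=E\iint W_\theta(Z)W_\eta(Z)\,e^{\langle\theta,\eta\rangle}d\pi\,d\pi\ \le\ \iint \exp\{e\,\langle\theta,\eta\rangle\}\,d\pi\,d\pi .$$

PROOF. Write $w_\theta=W_\theta\circ F$ and $G_\rho=\rho G+\sqrt{1-\rho^2}\,G'$. Define

$$\kappa_\rho(\theta,\eta)=\log E\,w_\theta(G)w_\eta(G_\rho),\qquad0\le\rho\le1 .$$

Then $\kappa_0=0$ and $\mathcal J=\iint e^{\kappa_1+\langle\theta,\eta\rangle}d\pi\,d\pi$. The functions $w_\theta$ and their gradients grow at most exponentially, uniformly on the support of $\pi$. In particular, $\mathcal J<\infty$.

Almost everywhere, $\nabla w_\theta=w_\theta\,DF^{\mathsf T}\theta$. The Gaussian interpolation formula

$$\frac{d}{d\rho}Ef(G)g(G_\rho)=E\langle\nabla f(G),\nabla g(G_\rho)\rangle$$

therefore gives

$$\partial_\rho\kappa_\rho=e^{-\kappa_\rho}E\big[w_\theta(G)w_\eta(G_\rho)\langle\theta,A\eta\rangle\big],\qquad A=DF(G)DF(G_\rho)^{\mathsf T}.$$

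Here $\|A\|\le1$. Since $e^{-\kappa_\rho}w_\theta(G)w_\eta(G_\rho)$ is a probability density, Jensen's inequality yields

$$e^{\kappa_\rho+\partial_\rho\kappa_\rho}\le E\big[w_\theta(G)w_\eta(G_\rho)e^{\langle\theta,A\eta\rangle}\big].$$

Integrate this against $\pi\otimes\pi$. For fixed $(G,G_\rho)$, apply Lemma 2.1 to $\nu=w_\theta(G)\pi(d\theta)$ and $\nu'=w_\eta(G_\rho)\pi(d\eta)$. Because $E\mathcal I(\nu)=E\mathcal I(\nu')=\mathcal J$, Cauchy–Schwarz gives

$$\iint e^{\kappa_\rho+\partial_\rho\kappa_\rho}\,d\pi\,d\pi\le\mathcal J\qquad\text{for every }\rho. \tag{2.1}$$

Put $b=e/(e-1)$. Averaging against the probability density $e^\rho/(e-1)$ on $[0,1]$, we have

$$\int_0^1(\kappa_\rho+\partial_\rho\kappa_\rho)\frac{e^\rho}{e-1}\,d\rho=b\kappa_1 .$$

So (2.1) and Jensen's inequality give $\iint e^{b\kappa_1}d\pi\,d\pi\le\mathcal J$. Finally, $1/b+1/e=1$, and Hölder's inequality gives

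$$\mathcal J\le\Big(\iint e^{b\kappa_1}\Big)^{1/b}\Big(\iint e^{e\langle\theta,\eta\rangle}\Big)^{1/e}\le\mathcal J^{1/b}\Big(\iint e^{e\langle\theta,\eta\rangle}\Big)^{1/e}.$$

Divide by $\mathcal J^{1/b}$ and raise to the power $e$. □

The extra factor $e^{\langle\theta,\eta\rangle}$ in $\mathcal J$ controls a gradient, and through it a lower tail.

**LEMMA 2.3.** *Let $Z$ be a $1$-Lipschitz noise, and let $\omega$ be a probability measure with compact support and $\mathcal J(\omega)\le e^M$. Put $\psi(x)=\log\int W_\eta(x)\,\omega(d\eta)$. Then*

$$P\{\psi(Z)<-2M-9-y\}\le e^{-y},\qquad y\ge0 .$$

*In particular, $E\psi(Z)\ge-2M-10$.*

PROOF. The function $\psi$ is convex, and $Ee^{\psi(Z)}=1$. Its gradient at $x$ is the mean of the probability measure $\omega_x\propto W_\eta(x)\omega(d\eta)$. Hence $|\nabla\psi(x)|^2=\iint\langle\theta,\eta\rangle\,d\omega_x\,d\omega_x$, and Jensen's inequality gives

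$$E\exp\{2\psi(Z)+|\nabla\psi(Z)|^2\}\le\mathcal J(\omega)\le e^M .$$

Let $D=M+4$ and $A=\{\psi\ge-1,\ |\nabla\psi|^2\le D\}$. We have $E[e^\psi;\psi<-1]\le e^{-1}$. By Cauchy–Schwarz, $E[e^\psi;|\nabla\psi|^2>D]\le e^{(M-D)/2}=e^{-2}$. Thus $E[e^\psi;A]\ge e^{-1}$, and Cauchy–Schwarz again gives

$$P\{Z\in A\}\ge e^{-2-M}\ge e^{-D}.$$

The distance $d=\operatorname{dist}(F(G),A)$ is a $1$-Lipschitz function of $G$, and it vanishes with probability at least $e^{-D}$. Applying (F1) to $-d$ gives $Ed\le\sqrt{2D}$. Applying it to $d$ gives $d\le\sqrt{2D}+\sqrt{2y}$ with probability at least $1-e^{-y}$. On this event, the tangent plane of $\psi$ at a nearest point of $A$ shows that

$$\psi(Z)\ge-1-\sqrt D\,\big(\sqrt{2D}+\sqrt{2y}\big)\ge-1-2D-y. \qquad\square$$

### 2.2. Proof of Theorem 1.3

By rescaling we may take $L=t=1$. Then $a=e^{-1/2}$ and $as\ge45$. Write $\mathcal E(1)=e^h$, so that $h\ge1$. The size bound is Markov's inequality, since $ES(Z)=1$.

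Fix $\theta\in\Theta$. The energy of $(1-\varepsilon)\pi+\varepsilon\delta_\theta$ has nonnegative derivative at $\varepsilon=0$. Hence

$$\int e^{\langle\theta,\eta\rangle}\pi(d\eta)\ge e^h. \tag{2.2}$$

It follows that for some $r\ge h/2$ the set $B=\{\eta:\langle\theta,\eta\rangle\ge r\}$ has $\pi(B)\ge e^{-3r}$. Otherwise the left side of (2.2) would be at most

$$e^{h/2}+\int_{h/2}^\infty e^{-2r}dr<e^h .$$

Let $\omega$ be the law of $a\eta$ when $\eta$ is drawn from $\pi$ conditioned on $B$. The integrand defining $\mathcal J$ is positive, and $ea^2=1$. Proposition 2.2, applied to the law of $a\eta$ under $\pi$, therefore gives

$$\mathcal J(\omega)\le\pi(B)^{-2}e^h\le e^{8r}.$$

Apply Lemma 2.3 with $M=8r$ and $y=2h\le4r$. Since $r\ge\frac12$, we obtain $\psi(Z)\ge-38r$ with probability at least $1-e^{-2h}$. On this event, (1.2) gives

$$\log S(s\theta+Z)\ge asr+\log\pi(B)+\psi(Z)\ge(45-3-38)r\ge2h. \qquad\square$$

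### 2.3. Proof of Theorem 1.1

We first remove the compactness assumption. Add to $Z$ independent white noise with standard deviation $L/10$. This cannot lower the risk. The new noise has a density and is $L\sqrt{1.01}$-Lipschitz.

By (F4), its risk is the supremum of its risks over finite subsets of $\Theta$. Each such subset has energy at least $\mathcal E(t)$. Since $45\sqrt{1.01e}<75$, Theorem 1.3 gives, for arbitrary $\Theta$,

$$R_Z(s)\le2\,\mathcal E(t)^{-2}\qquad\text{if }\mathcal E(t)\ge e\text{ and }s\ge75Lt. \tag{2.3}$$

In white noise at amplitude $t$, we have $\int p_\pi^2/p=\iint e^{t^2\langle\theta,\eta\rangle}d\pi\,d\pi$. So (F4) gives $R_G(t)\ge1/(2\mathcal E(t))$. If $R_G(t)\le1/8$, then $\mathcal E(t)\ge4$, and (2.3) yields

$$R_Z(s)\le8R_G(t)^2\le R_G(t). \qquad\square$$

### 2.4. Proofs of Theorem 1.2 and Corollary 1.4

Here we need the analogue of Proposition 2.2 for shifts.

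**PROPOSITION 2.4.** *Let $p=e^{-V}$ be a density with $V\in C^2$ and $\|\nabla^2V\|\le1$. Let $\pi$ be a finitely supported prior, and put $p_\pi=p*\pi$. Then*

$$\int p_\pi^2/p\le K^{1/2},\qquad K=\iint e^{6\langle\theta,\eta\rangle}d\pi\,d\pi .$$

PROOF. Take $\theta,\eta\sim\pi$ and $Z\sim p$, all independent. For $a,b\in[0,1]$ define

$$Q_{ab}=\langle\theta,\nabla^2V(Z+a\theta+b\eta)\,\eta\rangle,$$

$$\Delta_{ab}=V(Z+a\theta+b\eta)-V(Z+a\theta)-V(Z+b\eta)+V(Z)=\int_0^a\!\!\int_0^bQ_{uv}\,dv\,du .$$

Let $H$ be the supremum of $Ee^{\pm2Q_{ab}}$ over $a$, $b$ and both signs. Then $1\le H<\infty$. By Jensen's inequality,

$$Ee^{\pm2\Delta_{ab}}\le abH+(1-ab)\le H. \tag{2.4}$$

Put $f_\theta(x)=p(x-\theta)/p(x)$. The substitution $x=Z+a\theta+b\eta$ gives

$$Ee^{\Delta_{ab}\pm3Q_{ab}}=\int p(x)\iint f_{a\theta}(x)f_{b\eta}(x)\,e^{\pm3\langle\theta,\nabla^2V(x)\eta\rangle}\,d\pi\,d\pi\,dx .$$

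For fixed $x$, the matrix in the exponent no longer depends on $\theta$ or $\eta$. Apply Lemma 2.1 to the vectors $\sqrt3\theta$ and $\sqrt3\eta$, use Cauchy–Schwarz in $x$, and substitute back. This gives

$$Ee^{\Delta_{ab}\pm3Q_{ab}}\le\big(Ee^{\Delta_{aa}+3\langle\theta,\eta\rangle}\big)^{1/2}\big(Ee^{\Delta_{bb}+3\langle\theta,\eta\rangle}\big)^{1/2}\le(HK)^{1/2},$$

where the last step uses Cauchy–Schwarz and (2.4). Now write

$$\pm2Q_{ab}=\tfrac23(\Delta_{ab}\pm3Q_{ab})+\tfrac13(-2\Delta_{ab}).$$

Hölder's inequality gives $H\le(HK)^{1/3}H^{1/3}$, that is, $H\le K$. The same substitution shows that $\int p_\pi^2/p=Ee^{\Delta_{11}}$, which is at most $H^{1/2}$ by (2.4). □

PROOF OF THEOREM 1.2. After rescaling, Proposition 2.4 says that

$$\inf_\pi\int p_\pi^2/p\le\mathcal E(\sqrt6\,s/\ell)^{1/2}. \tag{2.5}$$

Let $R=R_Z(s)\le1/8$. By (F4), $\mathcal E(\sqrt6s/\ell)\ge(2R)^{-2}\ge16$. Apply (2.3) to white noise. Since $75\sqrt6<184$, we get $R_G(t)\le2(2R)^4\le R$. □

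PROOF OF COROLLARY 1.4. The function $\mathcal E$ is continuous, with $\mathcal E(0)=1$. The expansion in Lemma 2.1 gives $\mathcal E(t)\ge1+t^4\min_\Theta|\theta|^4/(2n)$, so $\tau$ exists. By Jensen's inequality, $\mathcal E(x\tau)\le e^{x^2}$ for $x\le1$, and $\mathcal E(x\tau)\ge e^{x^2}$ for $x\ge1$. In particular, $\tau$ is unique.

The upper bound now follows from (2.3). The lower bound follows from (2.5) and the inequality $\int\min(p,p_\pi)\ge1-\frac12(\int p_\pi^2/p-1)^{1/2}$. □

## 3. A refinement

The second moment does not always find the sharp boundary, even in white noise. To prove Theorem 1.5 we therefore compare expected logarithms. It is essential that the comparison have only an additive error.

**PROPOSITION 3.1.** *Let $Z$ be a $1$-Lipschitz noise and $\nu$ a nonzero finite measure with finite support. Then*

$$E\log\int W_\eta(Z)\,\nu(d\eta)\ \ge\ E\log\int e^{10\langle\eta,G\rangle-50|\eta|^2}\nu(d\eta)-22 .$$

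PROOF. Let $g(G)$ be the integral on the right, and put $m=E\log g(G)$. Given $G$, draw $\eta$ with probability $\nu(\eta)e^{10\langle\eta,G\rangle-50|\eta|^2}/g(G)$. Let $\nu'$ be the marginal law of $\eta$, and set

$$\lambda(\eta)=\log\frac{\nu'(\eta)}{\nu(\eta)},\qquad c(\eta)=\mathrm{KL}\big(\mathrm{law}(G\mid\eta)\,\|\,N(10\eta,I)\big).$$

The joint law of $(\eta,G)$ has density $1/g$ with respect to $\nu(d\eta)N(10\eta,I)(dx)$. Hence $Y=\lambda+c+m$ has mean zero under $\nu'$.

*Step 1: choosing a slice.* For integers $j$ and $k\ge0$, let

$$B_{jk}=\{j\le Y<j+1,\ k\le c<k+1\}.$$

We claim that some slice $B=B_{jk}$ has mass $\alpha=\nu'(B)>0$ satisfying

$$j-k/2+2\log(1/\alpha)\le8. \tag{3.1}$$

If not, then $\nu'(B_{jk})<e^{j/2-k/4-4}$ for all $j,k$. Summing gives $\nu'\{Y<y\}\le e^{(y-3)/2}$ for every real $y$. This forces $EY\ge1$, a contradiction.

*Step 2: half of the slice has small energy.* Let $\nu'_B$ be $\nu'$ conditioned on $B$, and put

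$$f(x)=\int e^{5\langle\eta,x\rangle-25|\eta|^2/2}\,\nu'_B(d\eta),\qquad A=\{f\le4/\alpha\}.$$

The set $A$ is convex, and $P\{G\notin A\}\le\alpha/4$ by Markov's inequality. Therefore

$$B'=\{\eta\in B:P(G\in A\mid\eta)\ge\tfrac12\}$$

has $\nu'(B')\ge\alpha/2$. Write $\gamma_a=N(a,I)$. The inequality $\mathrm{KL}(Q\|P)\ge Q(A)\log(1/P(A))-\log2$ shows that $\gamma_{10\eta}(A)\ge e^{-2k-4}$ for $\eta\in B'$. By (F3), the same bound holds for $\gamma_{5(\eta+\eta')}(A)$ when $\eta,\eta'\in B'$.

Let $\omega$ be $\nu'$ conditioned on $B'$. Then

$$\frac4\alpha\ge\int_Af^2\,d\gamma_0=\iint e^{25\langle\eta,\eta'\rangle}\gamma_{5(\eta+\eta')}(A)\,d\nu_B'\,d\nu_B'\ge\frac{e^{-2k-4}}4\iint e^{25\langle\eta,\eta'\rangle}d\omega\,d\omega .$$

Since $e/25<1/8$, Proposition 2.2 and Jensen's inequality give $\mathcal J(\omega)\le e^M$, where

$$M=\{2k+7+\log(1/\alpha)\}/8 .$$

*Step 3: returning to $\nu$.* On $B$ we have $\lambda<j+1-k-m$. Hence $\nu\ge e^{m+k-j-1}(\alpha/2)\,\omega$ as measures. By Lemma 2.3,

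$$\begin{aligned}E\log\int W_\eta(Z)\,d\nu&\ge m+k-j-1+\log(\alpha/2)-2M-10\\&\ge m-\{j-k/2+\tfrac54\log(1/\alpha)\}-14 .\end{aligned}$$

Now use (3.1). □

This gives a comparison that holds for each prior separately.

**COROLLARY 3.2.** *Let $Z$ be as in Theorem 1.5, and put $v^2=\sigma^2+100L^2$. Let $\theta$ have a finitely supported law $\pi$ and be independent of the noise. Then*

$$\mathrm{KL}(\theta+Z\,\|\,Z)\ge\mathrm{KL}(\theta+vG\,\|\,vG)-22 .$$

PROOF. Let $S(x)=\int W_{\eta/v^2}(x)\,\pi(d\eta)$, with $W$ defined from $Z$. Since $ES(Z)=1$, the variational formula for entropy shows that the left side is at least $E\log S(\theta+Z)$.

Condition on $\theta$ and $G'$. Apply Proposition 3.1 to the noise $F(G)/L$, with atoms $L\eta/v^2$ carrying the weights

$$\pi(\eta)\exp\{\langle\eta,\theta+\sigma G'\rangle/v^2-\sigma^2|\eta|^2/(2v^4)\}.$$

At a cost of 22, this replaces $F(G)$ by white noise with standard deviation $10L$, both in the data and in $\Lambda$. After the replacement, $S$ is exactly the likelihood ratio of $\theta+vG$ to $vG$. □

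PROOF OF THEOREM 1.5. Suppose $R_Z(s)>\alpha>0$. Obtain $Z_1$ from $Z$, and then $Z_2$ from $Z_1$, by adding independent $N(0,\delta v^2I)$ noise. The noise $Z_1$ is $\sqrt2v$-Lipschitz and has a density $p$. By (F4), there is a finitely supported prior $\pi$ on $s\Theta$ such that $\alpha'=\int\min(p,p*\pi)>\alpha$.

Reweight the product law of $(\theta,Z_1)$ by

$$\frac1{\alpha'}\min\Big\{1,\frac{p}{p*\pi}(\theta+Z_1)\Big\}.$$

Call the resulting probability measure $Q$. Under $Q$, let $\pi'$ be the law of $\theta$ and $Q_X$ the law of $\theta+Z_1$. Then $Q_X\le p/\alpha$ and $Q\le(\pi\otimes p)/\alpha$. It follows that

$$\mathrm{KL}(Q_X\|p)\le\log(1/\alpha),\qquad\int\mathrm{KL}(Q_{Z_1\mid\theta}\|p)\,d\pi'\le\log(1/\alpha).$$

By (F2), both $\mathcal W_2^2(Q_X,p)$ and $\mathcal W_2^2(Q_X,p*\pi')$ are at most $4v^2\log(1/\alpha)$. Hence $\mathcal W_2^2(p*\pi',p)\le16v^2\log(1/\alpha)$.

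By convexity of relative entropy, convolving two laws with $N(0,\delta v^2I)$ leaves their divergence at most $\mathcal W_2^2/(2\delta v^2)$. For $\theta\sim\pi'$ independent of the noise, we therefore have

$$\mathrm{KL}(\theta+Z_2\,\|\,Z_2)\le(8/\delta)\log(1/\alpha).$$

Apply Corollary 3.2 to $Z_2$, for which $v$ becomes $v_2=v\sqrt{1+2\delta}\le(1+\delta)v$. The function $R_G$ is nonincreasing, so (F4) gives

$$R_G(t)\ge R_G(s/v_2)\ge e^{-23}\alpha^{8/\delta}.$$

Thus $\alpha\le e^{23/8}R_G(t)^{\delta/8}\le18R_G(t)^{\delta/8}$. □

## 4. Other settings

Since $\Theta$ is arbitrary, we may transform the data by an invertible linear map before applying the theorems. For upper bounds on the risk, we may also add independent noise.

### 4.1. Colored noise

Suppose $c\Sigma^{-1}\preceq\nabla^2V\preceq C\Sigma^{-1}$. Multiplying by $\Sigma^{-1/2}$ shows that every boundary agrees with that for $N(0,\Sigma)$, up to factors depending only on $c$ and $C$. The conditioning of $\Sigma$ plays no role. For instance, a pinned gradient field whose interaction has second derivative between $c$ and $C$ has the same detection rates as the Gaussian free field on the same graph.

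### 4.2. Generalized Gaussian (Subbotin) noise

Let the coordinates be independent, with density proportional to $e^{-|x|^\gamma/\gamma}$. A comparison of tails shows that the quantile map from $N(0,1)$ has derivative at most $C_\gamma(1+|g|)^{2/\gamma-1}$. For $\gamma\ge2$, Theorem 1.1 applies directly.

For $\gamma<2$, truncate the Gaussian coordinates at $\pm2\sqrt{\log n}$. This changes the noise with probability at most $1/n$. So for $n\ge2$ and every $\Theta$ with $R_G(t)\le1/8$,

$$R_Z(s)\le R_G(t)+2/n\qquad\text{for } s\ge C_\gamma'(\log n)^{1/\gamma-1/2}\,t .$$

The sparse-mixture boundaries in [8, Section 5.2] lie at amplitudes of order $(\log n)^{1/\gamma}$, so this factor cannot be improved. Up to constants, no alternative suffers more from these heavier tails than the sparse mixture does.

### 4.3. Discrete and sub-Gaussian noise

**LEMMA 4.1.** *Suppose $P\{|\xi|>x\}\le2e^{-x^2/2}$ for all $x>0$. Then the sum of $\xi$ and an independent $N(0,9)$ variable is a $C$-Lipschitz noise, with $C$ universal.*

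Thus Theorem 1.1 holds, with a larger constant, for all noise with independent sub-Gaussian coordinates. It also holds for linear contractions of such noise.

Dependent binary noise can be handled too. Let $Z\in\{-1,1\}^n$, and suppose every exponential tilt of its law has covariance at most $\chi I$. The conditional law of $Z$ given $Z+\sqrt{2\chi}\,G=x$ is such a tilt. The density $e^{-V}$ of this sum therefore satisfies

$$\nabla^2V(x)=(2\chi)^{-1}I-(2\chi)^{-2}\operatorname{Cov}(Z\mid x)\succeq(4\chi)^{-1}I .$$

So Theorem 1.1 applies with $L=2\sqrt\chi$.

In a ferromagnetic Ising model, the covariances under any external field lie between $0$ and their zero-field values [7]. For zero-field Ising noise, on any graph and at any temperature, we may therefore take $\chi=\|\operatorname{Cov}Z\|$.

### 4.4. Two counterexamples

Under dependence, sub-Gaussian tails are not enough for Theorem 1.1. Let $Z=\sqrt U\,G$, with $U$ independent and uniform on $[1,2]$, and let $\Theta=\{|\theta|\ge1\}$. The white-noise boundary is of order $n^{1/4}$. A mean drawn from $N(0,I/4)$ has norm close to $\sqrt n/2$, yet it only replaces $U$ by $U+1/4$. Hence $R_Z(\sqrt n/4)\ge3/4-o(1)$.

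Theorem 1.2 needs some smoothness. Uniform noise on $[0,1]^n$ reveals the shift $s(1,\dots,1)$ when $s$ is of order $1/n$, while white noise requires order $n^{-1/2}$.

## APPENDIX: PROOFS

**A.1. Proof of Theorem 1.6.** The function $u$ is $C^1$ and satisfies $(u')^2\le12u$. Apply the Gaussian Poincaré inequality, $\operatorname{Var}f(G)\le E|\nabla f(G)|^2$. Under any shift it gives

$$\operatorname{Var}N_q\le12\,EN_q .$$

Under $H_0$ we have $EN_q\le np_q$. Chebyshev's inequality then bounds the size by $12J/\log^2n\to0$.

Under the alternative, choose grid points $q_n\to q=\min(4r,1)$. Put $z=\sqrt{2q_n\log n}$ and $\mu=\sqrt{2r\log n}$. Each $Z_i$ is a $1$-Lipschitz function of $G$, and $P\{Z_i\ge t_{i,q_n}\}\ge\bar\Phi(z)$.

By Gaussian isoperimetry [15], enlarging a set of measure at least $\bar\Phi(z)$ by a distance $x$ gives measure at least $\bar\Phi(z-x)$. Hence

$$P\{Z_i+\mu\ge t_{i,q_n}+1\}\ge\bar\Phi(z-\mu+1)=n^{-(\sqrt q-\sqrt r)^2+o(1)} .$$

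This is much larger than $p_{q_n}=n^{-q+o(1)}$. Since $u$ is nondecreasing, the excess $\Delta=EN_{q_n}-E_{H_0}N_{q_n}$ satisfies

$$\frac{\Delta}{\sqrt{1+np_{q_n}}}\ge n^{(1+q)/2-\beta-(\sqrt q-\sqrt r)^2+o(1)} .$$

This is the exponent found in [8]. It equals $r-\beta+\frac12$ when $r\le\frac14$, and $1-\beta-(1-\sqrt r)^2$ otherwise. In both cases it is positive for $r>\rho^*(\beta)$. For large $n$, Chebyshev's inequality bounds the Type II error by $48(np_{q_n}+\Delta)/\Delta^2\to0$. □

**A.2. Proof of Lemma 4.1.** Let $p$ and $T$ be the density and upper tail of the sum, and let $\varphi$ be the normal density. The quantile map $F$ satisfies $F'(g)=\varphi(g)/p(x)$, where $x=F(g)$ and $T(x)=\bar\Phi(g)$.

Since $P\{|\xi|\le2\}\ge\frac12$, the density $p$ has a universal positive lower bound on each compact interval. For the same reason, $T(x)\ge\frac12\bar\Phi((x+2)/3)$. So there is a universal $x_0\ge1$ such that, for $x\ge x_0$,

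$$P\{\xi>x/2\}\le T(x)/2\qquad\text{and}\qquad0\le g\le x .$$

For such $x$, the inequality $\varphi(y)\ge y\bar\Phi(y)$ gives

$$p(x)\ge\frac{x}{18}\,E\Big[\bar\Phi\Big(\frac{x-\xi}3\Big);\ \xi\le x/2\Big]\ge\frac{xT(x)}{36}.$$

Also $\varphi(g)\le(1+g)\bar\Phi(g)\le2xT(x)$. Thus $F'(g)\le72$ when $x\ge x_0$. The left tail is treated in the same way, and the lower bound on $p$ covers $|x|\le x_0$. □
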